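\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Sidorenko's property for Cartesian products and subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give three families of graphs $K$ such that the Cartesian product $H\sq K$ has Sidorenko's property whenever $H$ does. The first consists of all strongly tree-decomposable graphs, which gives a common generalization of two theorems of Conlon, Kim, Lee and Lee. The second contains the subdivisions of cliques. The third contains every graph obtained from an arbitrary bipartite graph by replacing each edge with two parallel paths of length two. The results extend to graphs $H$ that satisfy Sidorenko's inequality only with a larger exponent. We also prove that the subdivision of every distance-hereditary graph has Sidorenko's property.
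\end{abstract}

\section{Introduction}

Let $\hom(H,G)$ be the number of homomorphisms from a graph $H$ to a graph $G$. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and put
\[
t(H,G)=\frac{\hom(H,G)}{v(G)^{v(H)}},\qquad p(G)=\frac{2e(G)}{v(G)^2}.
\]
The graph $H$ has \emph{Sidorenko's property} if $t(H,G)\ge p(G)^{e(H)}$ for all $G$. Sidorenko~\cite{Sid} conjectured that every bipartite graph has this property, but a recent preprint of OpenAI~\cite{OAI} gives a counterexample. It remains to understand which graphs have the property and which operations preserve it.

The \emph{Cartesian product} $H\sq K$ has vertex set $V(H)\times V(K)$, two pairs being adjacent if they agree in one coordinate and are adjacent in the other. Kim, Lee and Lee~\cite{KLL} proved that Sidorenko's property is preserved by taking the product with a tree. Conlon, Kim, Lee and Lee~\cite{CKLL} proved the same for even cycles. To our knowledge, trees, even cycles and their products are the only factors for which this appears in the literature. We study the following stronger notion, which also applies when $H$ fails to have Sidorenko's property.

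\begin{dfn}
A graph $K$ is a \emph{universal factor} if, for every graph $H$ and every real $s\ge e(H)$ such that $t(H,G)\ge p(G)^s$ for all $G$, we have
\[
t(H\sq K,G)\ge p(G)^{s\,v(K)+v(H)e(K)}\qquad\text{for all }G.
\]
\end{dfn}

Let $K$ be a universal factor. Since $e(H\sq K)=e(H)v(K)+v(H)e(K)$, the product $H\sq K$ has Sidorenko's property whenever $H$ does. Taking $H$ to be a single vertex shows that $K$ itself has the property. It is also immediate that a product of universal factors is a universal factor.

Our first family was introduced in~\cite{CKLL}. A \emph{tree decomposition} of $K$ is a tree whose nodes, called \emph{bags}, are subsets of $V(K)$, such that every vertex and every edge of $K$ lies in some bag and the bags containing any given vertex form a subtree. The graph $K$ is \emph{strongly tree-decomposable} if it has a tree decomposition with the following two properties.
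\begin{enumerate}
\item The bags induce edge-disjoint trees.
\item If $U$ and $U'$ are adjacent bags, then the smallest subtrees of $K[U]$ and $K[U']$ containing $U\cap U'$ are isomorphic by a map fixing each vertex of $U\cap U'$.
\end{enumerate}
Such graphs are bipartite.

\begin{thm}\label{thm:std}
Every strongly tree-decomposable graph is a universal factor.
\end{thm}

When $H$ is a single vertex, this is \cite[Theorem~1.2]{CKLL}. Since trees and even cycles are strongly tree-decomposable, it also contains the product theorems of \cite{KLL} and \cite[Theorem~1.4]{CKLL}.

The second family consists of subdivisions. The \emph{$K_{2,t}$-replacement} of a graph is formed by replacing each edge with $t$ internally disjoint paths of length two. The case $t=1$ is the \emph{subdivision}. A graph is \emph{trivially perfect} if it is obtained from a rooted forest by joining each vertex to all of its ancestors. Cliques are trivially perfect, so the next result strengthens \cite[Theorem~1.3(i)]{CKLL}.

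\begin{thm}\label{thm:clique}
For every $t\ge1$, the $K_{2,t}$-replacement of a trivially perfect graph is a universal factor.
\end{thm}

In the third family, the pieces are arranged along an arbitrary bipartite graph.

\begin{thm}\label{thm:bip}
Let $J$ be one of the graphs in Theorem~\ref{thm:std} or~\ref{thm:clique}, and let $r_1,r_2$ be distinct non-adjacent vertices of $J$. Let $L$ be any bipartite graph with parts $A$ and $B$ and no isolated vertices. Form $K$ by replacing each edge $ab$ of $L$, where $a\in A$ and $b\in B$, with $t_{ab}\ge1$ copies of $J$, identifying $r_1$ with $a$ and $r_2$ with $b$. If
\[
\sum_{ab\in E(L)}t_{ab}\ge e(L)+\min(|A|,|B|),
\]
then $K$ is a universal factor. In particular, this holds if $t_{ab}\ge2$ for all $ab$.
\end{thm}

Thus the $K_{2,t}$-replacement of every bipartite graph has Sidorenko's property once $t\ge2$. The corresponding result in~\cite{CKLL} needs a hypothesis on $L$. The unconditional results of Im, Li and Liu~\cite{ILL} and Zhao~\cite{Zhao} give this conclusion for $t\ge\binom{v(L)}2/e(L)$ and $t\ge|A||B|/e(L)$, respectively.

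Our last result concerns Sidorenko's property alone. A graphon $W$ is \emph{$\rho$-locally dense} if $\int_{S\times S}W\ge\rho|S|^2$ for all measurable $S\subseteq[0,1]$. Following the conjecture of Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS}, call a graph $M$ \emph{KNRS} if its density in every such graphon is at least $\rho^{e(M)}$. Cliques and graphs with Sidorenko's property are KNRS. Cographs and some chordal graphs were treated recently in~\cite{HLee} and~\cite{RLi}. By~\cite{CKLL}, every $K_{2,t}$-replacement of a KNRS graph has Sidorenko's property.

A graph is \emph{distance-hereditary} if it can be built from one vertex by repeatedly adding a pendant vertex or a twin, adjacent or not, of an existing vertex~\cite{BM}. These graphs include all trees, cographs and block graphs. To \emph{substitute} graphs $M_v$ for the vertices $v$ of a graph $D$, we take their disjoint union and join $M_u$ completely to $M_v$ for each edge $uv$ of $D$.

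\begin{thm}\label{thm:dh}
Let $M$ be obtained by substituting arbitrary KNRS graphs for the vertices of a graph $D$. The $K_{2,t}$-replacement of $M$ has Sidorenko's property if
\begin{enumerate}[(i)]
\item $D$ is distance-hereditary and $t\ge1$, or
\item $D$ is bipartite and $t\ge2$.
\end{enumerate}
In particular, the subdivision of every distance-hereditary graph has Sidorenko's property.
\end{thm}

As in~\cite{KLL,CKLL}, we regard a homomorphism from $H\sq K$ to $G$ as a homomorphism from $H$ to an auxiliary graph whose vertices are the homomorphisms from $K$ to $G$. The difficulty is that this graph may have too many vertices, which makes its density too small. The argument in~\cite{CKLL} uses a spectral upper bound on this number that is special to cycles. We avoid bounding it at all. Instead, we show that the single quantity
\[
\HH(X)+\HH(Y)-d\,I(X;Y),
\]
where $(X,Y)$ is a random edge of the auxiliary graph and $d\ge1$ is real, behaves enough like an entropy to be estimated by gluing.

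The gluing method is due to Li and Szegedy~\cite{LS}, Szegedy~\cite{Sz1} and the authors of~\cite{KLL,CKLL}. The passage to type classes in Lemma~\ref{lem:types} follows Szegedy~\cite{Sz2}. The conditioning step in Lemma~\ref{lem:potential} is the usual tensorization argument for hypercontractivity (see~\cite{Nair}). Theorem~\ref{thm:bip} uses the idea of Conlon, Fox and Sudakov~\cite{CFS} of adding a vertex complete to one side.

We have not been able to prove the natural common extension of these product theorems. The quantity above is not submodular in general, and so our method does not cover Szegedy's operation of gluing along arbitrary forests.

\begin{prob}
Is every graph with Sidorenko's property a universal factor? In particular, does $H\sq K$ have Sidorenko's property whenever $H$ and $K$ do?
\end{prob}

\section{Strongly tree-decomposable graphs}\label{sec:std}

All random variables take finitely many values. We write $\HH$ for entropy and $I(X;Y)=\HH(X)+\HH(Y)-\HH(X,Y)$ for mutual information. For a family $(Z_v)$ of random variables, $Z_S$ denotes $(Z_v)_{v\in S}$. We use three standard facts. The entropy of a variable is at most the logarithm of its number of values. Conditioning does not increase entropy. Finally,
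\begin{equation}\label{eq:submod}
\HH(Z_{S\cup T})\le \HH(Z_S)+\HH(Z_T)-\HH(Z_{S\cap T}),
\end{equation}
with equality if $Z_S$ and $Z_T$ are conditionally independent given $Z_{S\cap T}$.

\subsection{Potentials}

We begin by isolating the properties of entropy that our constructions need. Let $Q$ be the distribution of a pair of random variables, with marginals $Q_1$ and $Q_2$. A \emph{$Q$-family} is a finite family $(Z_v)$ of jointly distributed variables in which each index has label $1$ or $2$ and each variable with label $i$ has distribution $Q_i$.

\begin{dfn}
A \emph{potential} for $Q$ assigns to each $Q$-family a real number that depends only on its labels and joint distribution. Writing $F(S)$ for the value on a subfamily $Z_S$, we require that $F(\emptyset)=0$, that $F$ takes the same value $f$ on all single variables, and that
\begin{enumerate}[(P1)]
\item $F(S\cup T)\ge F(S)+F(T)-F(S\cap T)$ whenever $Z_S$ and $Z_T$ are conditionally independent given $Z_{S\cap T}$;
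\item $F(S\cup\{v\})\le F(S)+f$ whenever $v\notin S$.
\end{enumerate}
\end{dfn}

If $Q$ is symmetric, entropy is a potential. A second example will be given in Section~\ref{sec:cart}.

Fix $Q$ and a potential $F$. Let $K$ be a bipartite graph whose two parts are labelled $1$ and $2$. A \emph{field} on $K$ is a $Q$-family $(Z_v)_{v\in V(K)}$ such that $(Z_u,Z_v)$ has distribution $Q$ for every edge $uv$ in which $u$ has label $1$. Define $\beta$ so that the value of $F$ on a pair with distribution $Q$ is $2f-\beta$. The \emph{surplus} of a set $S\subseteq V(K)$ is
\[
\sigma(S)=F(S)-|S|f+\beta\,e(K[S]).
\]
We also write $\sigma(K')$ for $\sigma(V(K'))$ when $K'$ is an induced subgraph. The empty set, a vertex and an edge all have surplus zero.

We call a bipartite graph \emph{good} if it has a bipartition such that, for every $Q$ and every potential for $Q$, some field on it has nonnegative total surplus. We shall prove in Section~\ref{sec:cart} that good graphs are universal factors.

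\begin{lem}\label{lem:glue}
\begin{enumerate}[(i)]
\item Let $K$ be the union of two induced subgraphs $K'$ and $K''$ whose vertex sets meet in $S$. Suppose that we are given fields on $K'$ and $K''$ with the same labels and the same distribution on $S$. Then there is a field on $K$ whose restrictions have the given distributions and which satisfies
\[
\sigma(K)\ge\sigma(K')+\sigma(K'')-\sigma(S).
\]
\item In any field, $\sigma(S\cup\{v\})\le\sigma(S)$ if $v\notin S$ has no neighbor in $S$. In particular, $\sigma(S)\le0$ if $S$ is independent.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), sample $Z_S$ and then sample the two fields independently, conditioned on $Z_S$. Every edge lies in $K'$ or $K''$, so this gives a field on $K$. The numbers of vertices and edges obey inclusion--exclusion, so the inequality follows from (P1). Part (ii) follows from (P2).
\end{proof}

We refer to the construction in (i) as \emph{gluing along $S$}.

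\subsection{Embedding strongly tree-decomposable graphs}

Let $T$ be a tree with a labelled bipartition. Starting from one vertex and gluing on one edge at a time, we obtain a field with $\sigma(T)\ge0$, which we call the \emph{Markov field} on $T$. The probability of an outcome $z$ in its support is
\[
\prod_{uv\in E(T)}Q(z_u,z_v)\prod_{v\in V(T)}Q_{\ell(v)}(z_v)^{1-\deg_T(v)},
\]
where $\ell(v)$ is the label of $v$ and each edge is written with its end of label $1$ first. Hence the distribution does not depend on the order in which the edges are added. By adding the edges of a subtree first, we see that the restriction to a subtree is the Markov field on that subtree.

\begin{prop}\label{prop:std}
Every strongly tree-decomposable graph $K$ is good.
\end{prop}

\begin{proof}
Fix a bipartition of $K$. Root the decomposition and list its bags as $U_0,\dots,U_m$, with each bag after its parent. Let $K_i=K[U_0\cup\dots\cup U_i]$. We construct a field on $K_i$ with $\sigma(K_i)\ge0$ that restricts to the Markov field on each of $U_0,\dots,U_i$. For $i=0$, take the Markov field.

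Let $i\ge1$, let $U$ be the parent of $U_i$, and put $S=U_i\cap U$. By the definition of a tree decomposition, $S=U_i\cap V(K_{i-1})$, and $K_i$ is the union of $K_{i-1}$ and $K[U_i]$. The set $S$ is independent, because $U$ and $U_i$ induce edge-disjoint graphs.

If $S$ is nonempty, the isomorphism between the smallest subtrees of $K[U]$ and $K[U_i]$ containing $S$ fixes a vertex, and therefore preserves labels. The Markov fields on these two subtrees then have the same distribution on $S$, and hence so do the Markov fields on $U$ and $U_i$. We may thus glue the Markov field on $U_i$ to the field on $K_{i-1}$ along $S$. By Lemma~\ref{lem:glue},
\[
\sigma(K_i)\ge\sigma(K_{i-1})+\sigma(U_i)-\sigma(S)\ge0. \qedhere
\]
\end{proof}

\section{Replacements}\label{sec:rep}

We next show that the graphs in Theorems~\ref{thm:clique} and~\ref{thm:bip} are good. For cliques, the separators may have positive surplus. We deal with this by showing that the surplus is a convex function of the order of the clique.

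\begin{prop}\label{prop:clique}
The $K_{2,t}$-replacement of a trivially perfect graph is good.
\end{prop}

\begin{proof}
Give the original vertices label $1$ and the new vertices label $2$. Let $R_k$ be the $K_{2,t}$-replacement of the clique on $\{1,\dots,k\}$, so that $R_0\subset R_1\subset\cdots$ and $R_0$ is empty. We construct fields on the graphs $R_k$, each extending the previous one, such that
\begin{equation}\label{eq:convex}
\sigma(R_{k+1})\ge2\sigma(R_k)-\sigma(R_{k-1})\qquad(k\ge1).
\end{equation}

Given the field on $R_k$, glue on $t$ pendant edges at the vertex $k$, with new ends $y_1,\dots,y_t$. The resulting graph $R_k^+$ satisfies $\sigma(R_k^+)\ge\sigma(R_k)$. Put $S=V(R_{k-1})\cup\{y_1,\dots,y_t\}$. No $y_j$ has a neighbor in $S$, so $\sigma(S)\le\sigma(R_{k-1})$. Now glue two copies of the field on $R_k^+$ along $S$. The graph obtained is $R_{k+1}$, with the second copy of $k$ serving as $k+1$, and Lemma~\ref{lem:glue} gives~\eqref{eq:convex}. Since $\sigma(R_0)=\sigma(R_1)=0$, it follows that $\sigma(R_k)\ge\sigma(R_{k-1})$ for all $k\ge1$.

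Now take a rooted forest and add its vertices one at a time, each after its ancestors. We maintain that, for each vertex already added, the path from the root to that vertex spans a copy of some $R_j$, ordered from the root, carrying the field just constructed. If the next vertex has $k-1$ ancestors, glue on the field on $R_k$ along the copy of $R_{k-1}$ that they span. This increases the total surplus by at least $\sigma(R_k)-\sigma(R_{k-1})\ge0$.
\end{proof}

\begin{prop}\label{prop:bip}
If $J$ is good, then the graph $K$ formed from $J$ and $L$ as in Theorem~\ref{thm:bip} is good.
\end{prop}

\begin{proof}
By symmetry, assume that $|B|\le|A|$. Label each copy of $J$ according to a bipartition witnessing that $J$ is good. This is consistent, since every vertex of $A$ is a copy of $r_1$ and every vertex of $B$ is a copy of $r_2$. Take a field on $J$ with $\sigma(J)\ge0$. Let $P$ be the distribution of $(Z_{r_1},Z_{r_2})$ and put $\theta=-\sigma(\{r_1,r_2\})$. By Lemma~\ref{lem:glue}(ii), $\theta\ge0$.

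The set $A\cup B$ is independent in $K$, and we first define the field there. Introduce an auxiliary vertex $o$, labelled like $r_1$, and regard $\{o\}\cup B$ as a graph with no edges. Let the variables $Z_b$, $b\in B$, be conditionally independent given $Z_o$, with each $(Z_o,Z_b)$ having distribution $P$. By (P1),
\begin{equation}\label{eq:star}
\sigma(\{o\}\cup S)\ge-|S|\theta\qquad\text{for all }S\subseteq B.
\end{equation}
Lemma~\ref{lem:glue}(ii) then gives $\sigma(B)\ge\sigma(\{o\}\cup B)\ge-|B|\theta$.

Discard $o$. For each $a\in A$ in turn, take a copy of the family on $\{o\}\cup N_L(a)$, rename $o$ as $a$, and glue it on along $N_L(a)$. By~\eqref{eq:star} and the inequality $\sigma(N_L(a))\le0$, this lowers the total surplus by at most $\deg_L(a)\theta$. Therefore
\[
\sigma(A\cup B)\ge-(|B|+e(L))\theta,
\]
and $(Z_a,Z_b)$ has distribution $P$ for every edge $ab$ of $L$.

Finally, glue on each copy of $J$ along its two roots. Each copy raises the total surplus by at least $\sigma(J)+\theta\ge\theta$. Hence
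\[
\sigma(K)\ge\Big(\sum_{ab}t_{ab}-e(L)-|B|\Big)\theta\ge0. \qedhere
\]
\end{proof}

\section{Cartesian products}\label{sec:cart}

For a pair of random variables and a real number $d$, let
\[
\Phi_d(X,Y)=\HH(X)+\HH(Y)-d\,I(X;Y)=d\,\HH(X,Y)-(d-1)\big(\HH(X)+\HH(Y)\big).
\]
Suppose that $G$ has $n$ vertices and density $p=p(G)>0$. A uniformly random ordered edge $(x,y)$ of $G$ has $\HH(x,y)=\log(pn^2)$ and $\HH(x),\HH(y)\le\log n$. Hence
\begin{equation}\label{eq:unif}
\Phi_d(x,y)\ge2\log n+d\log p\qquad\text{for all }d\ge1.
\end{equation}

The next lemma is the only place where the hypothesis on $H$ is used.

\begin{lem}\label{lem:types}
Suppose that $t(H,G)\ge p(G)^s$ for all regular graphs $G$, and put $d=2s/v(H)$. Then, for every graph $\Gamma$ and every random ordered edge $(X,Y)$ of $\Gamma$,
\[
\log\hom(H,\Gamma)\ge\frac{v(H)}2\,\Phi_d(X,Y).
\]
\end{lem}

\begin{proof}
By continuity, we may assume that all probabilities are rational. Let $N$ be a multiple of their denominators. Let $T_X$, $T_Y$ and $T_{XY}$ be the sets of sequences of length $N$ whose empirical distributions are those of $X$, $Y$ and $(X,Y)$, respectively. By Stirling's formula, $|T_X|=e^{N\HH(X)+o(N)}$, and similarly for the other two sets.

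Form a bipartite graph $\Gamma_N$ on disjoint copies of $T_X\times T_Y$ and $T_Y\times T_X$ by joining $(x,y')$ to $(y,x')$ if both $(x,y)$ and $(x',y')$ lie in $T_{XY}$. Permutations of the coordinates act transitively on each part, and the parts have equal size, so $\Gamma_N$ is regular. Moreover,
\[
v(\Gamma_N)=e^{N(\HH(X)+\HH(Y))+o(N)},\qquad p(\Gamma_N)=e^{-2NI(X;Y)+o(N)}.
\]
Each vertex of $\Gamma_N$ gives a sequence in $V(\Gamma)^{2N}$, and each sequence arises at most twice. Adjacent vertices give sequences that are adjacent in every coordinate. Therefore
\[
2^{v(H)}\hom(H,\Gamma)^{2N}\ge\hom(H,\Gamma_N)\ge v(\Gamma_N)^{v(H)}p(\Gamma_N)^s.
\]
Take logarithms, divide by $2N$ and let $N$ tend to infinity.
\end{proof}

Together with~\eqref{eq:unif}, this recovers the known fact~\cite{Sz2} that Sidorenko's property need only be checked for regular $G$. Indeed, after deleting the isolated vertices of $H$, we have $d=2e(H)/v(H)\ge1$.

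We now construct the potential. Fix a graph $G$ with at least one edge and real numbers $q\ge d\ge1$. By compactness, there is a distribution $\pi$ on the ordered edges of $G$ that maximizes $\Phi_q$. Let $h$ be its entropy, let $h_1$ and $h_2$ be the entropies of its marginals, and let $I=h_1+h_2-h$.

We define a random $4$-cycle, possibly degenerate, as follows. Let $(X_1,X_2)$ have distribution $\pi$. Let $Y_1$ be a conditionally independent copy of $X_2$ given $X_1$. Then let $Y_2$ be a conditionally independent copy of $X_1$ given $(X_2,Y_1)$. Each of the pairs
\[
(X_1,X_2),\quad(X_1,Y_1),\quad(Y_2,X_2),\quad(Y_2,Y_1)
\]
has distribution $\pi$. Let $Q$ be the distribution of $\big((X_1,Y_1),(X_2,Y_2)\big)$. The members of a $Q$-family are then pairs $Z_v=(X_v,Y_v)$.

\begin{lem}\label{lem:potential}
The function $F(S)=\Phi_d(X_S,Y_S)$ is a potential for $Q$, with $f=h_1+h_2-dI$ and $\beta\le2I$.
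\end{lem}

\begin{proof}
Each $Z_v$ has distribution $\pi$ or its reverse. Since $\Phi_d$ is symmetric, $F(\{v\})=h_1+h_2-dI$ for both labels. We have
\[
F(S)=d\,\HH(Z_S)-(d-1)\big(\HH(X_S)+\HH(Y_S)\big).
\]
Under the hypothesis of (P1), inequality~\eqref{eq:submod} is an equality for $Z$, and it always holds for $X$ and for $Y$. As $d\ge1$, this proves (P1).

For (P2), let $\Phi_r(Z_v\mid Z_S)$ denote the average, over the values of $Z_S$, of $\Phi_r$ evaluated at the conditional distribution of $Z_v$. Since conditioning does not increase entropy,
\begin{align*}
F(S\cup\{v\})-F(S)&=d\,\HH(Z_v\mid Z_S)-(d-1)\big(\HH(X_v\mid X_S)+\HH(Y_v\mid Y_S)\big)\\
&\le d\,\HH(Z_v\mid Z_S)-(d-1)\big(\HH(X_v\mid Z_S)+\HH(Y_v\mid Z_S)\big)\\
&=\Phi_d(Z_v\mid Z_S).
\end{align*}
Every conditional distribution of $Z_v$ is supported on ordered edges of $G$, so the choice of $\pi$ gives $\Phi_q(Z_v\mid Z_S)\le\Phi_q(\pi)$. We also have
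\[
\Phi_0(Z_v\mid Z_S)=\HH(X_v\mid Z_S)+\HH(Y_v\mid Z_S)\le h_1+h_2=\Phi_0(\pi).
\]
Since $\Phi_d=\frac dq\Phi_q+(1-\frac dq)\Phi_0$, it follows that $\Phi_d(Z_v\mid Z_S)\le\Phi_d(\pi)=f$. This proves (P2).

It remains to bound $\beta$. By construction, $\HH(X_1,X_2,Y_1)=2h-h_1$, and so
\[
\HH(X_1,X_2,Y_1,Y_2)=2(2h-h_1)-\HH(X_2,Y_1)\ge4h-2h_1-2h_2=2h-2I.
\]
Both $(X_1,X_2)$ and $(Y_1,Y_2)$ have entropy $h$. Thus the value of $F$ on a pair with distribution $Q$ is at least
\[
d(2h-2I)-2(d-1)h=2h-2dI=2f-2I. \qedhere
\]
\end{proof}

We can now prove the three product theorems.

\begin{proof}[Proof of Theorems~\ref{thm:std}, \ref{thm:clique} and~\ref{thm:bip}]
By Propositions~\ref{prop:std}, \ref{prop:clique} and~\ref{prop:bip}, it suffices to show that every good graph $K$ is a universal factor. Let $G$ have $n$ vertices and density $p$. We may assume that $p>0$.

We first check that $K$ has Sidorenko's property. Let $Q$ be the uniform distribution on the ordered edges of $G$, and use entropy as the potential. Then $f\le\log n$ and $\beta=2f-\log(pn^2)$, and a field is a random homomorphism to $G$. Take a field on $K$ with nonnegative surplus, and let $K'$ be obtained by deleting the isolated vertices of $K$. By Lemma~\ref{lem:glue}(ii), $\sigma(K')\ge0$. Since $2e(K')\ge v(K')$,
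\begin{align*}
\log\hom(K',G)&\ge v(K')f-\beta e(K')\\
&=e(K')\log(pn^2)-(2e(K')-v(K'))f\ \ge\ v(K')\log n+e(K')\log p.
\end{align*}
Thus $t(K,G)=t(K',G)\ge p^{e(K)}$.

Now let $H$ and $s$ be as in the definition of a universal factor. Each isolated vertex of $H$ contributes a disjoint copy of $K$ to $H\sq K$. By the previous paragraph, we may therefore assume that $H$ has no isolated vertices. Put
\[
d=\frac{2s}{v(H)}\ge1,\qquad q=d+\frac{2e(K)}{v(K)},
\]
and take $\pi$, $Q$ and $F$ as in Lemma~\ref{lem:potential}. Since $K$ is good, it has a field with nonnegative surplus. Write $X=X_{V(K)}$ and $Y=Y_{V(K)}$. Then
\begin{equation}\label{eq:main}
\Phi_d(X,Y)\ge v(K)f-2e(K)I=v(K)\,\Phi_q(\pi)\ge v(K)\,(2\log n+q\log p),
\end{equation}
where the last step uses the maximality of $\pi$ and~\eqref{eq:unif}.

Let $\Gamma$ be the graph whose vertices are the homomorphisms from $K$ to $G$, two being adjacent if their values at every vertex of $K$ are adjacent in $G$. Directly from the definitions, $\hom(H\sq K,G)=\hom(H,\Gamma)$. By the construction of $Q$, both $X$ and $Y$ are homomorphisms from $K$ to $G$, and $X_v$ is adjacent to $Y_v$ for every $v$. Thus $(X,Y)$ is a random ordered edge of $\Gamma$. Lemma~\ref{lem:types} and~\eqref{eq:main} give
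\[
\log\hom(H\sq K,G)\ge v(H)v(K)\log n+\frac{v(H)v(K)q}2\log p.
\]
Since $v(H)v(K)q/2=s\,v(K)+v(H)e(K)$, this is the required inequality.
\end{proof}

\section{Subdivisions of distance-hereditary graphs}\label{sec:dh}

By the remark after Lemma~\ref{lem:types}, it suffices to prove Theorem~\ref{thm:dh} for a regular graph $G$ with $n$ vertices and density $p>0$. For vertices $x$ and $y$ of $G$, let
\[
W(x,y)=\frac{|N(x)\cap N(y)|}{p^2n}.
\]
All expectations below are over independent uniformly random vertices of $G$. Regularity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:W}
\EE_y\,W(x,y)=1\quad\text{and}\quad\EE\,w(x)W(x,y)w(y)\ge(\EE w)^2
\end{equation}
for every vertex $x$ and every function $w\ge0$. The density in $G$ of the $K_{2,t}$-replacement of $M$ equals $p^{2te(M)}\,\EE\prod_{uv\in E(M)}W(x_u,x_v)^t$. We must therefore show that
\begin{equation}\label{eq:goal}
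\EE\prod_{uv\in E(M)}W(x_u,x_v)^t\ge1.
\end{equation}

We use the following result of Brada\v c, Sudakov and Wigderson~\cite{BSW}.

\begin{lem}\label{lem:bsw}
If $M$ is KNRS, $V$ is a $\rho$-locally dense graphon and $w:[0,1]\to[0,1]$ is measurable, then
\[
\int\prod_{v\in V(M)}w(x_v)\prod_{uv\in E(M)}V(x_u,x_v)\ge\rho^{e(M)}\Big(\int w\Big)^{v(M)}.
\]
\end{lem}

A \emph{rooted graph} is a pair $(M,R)$ with $\emptyset\ne R\subseteq V(M)$. Call it \emph{reducible} if, for every $w\ge0$,
\[
\EE\prod_{v\in R}w(x_v)\prod_{uv\in E(M)}W(x_u,x_v)\ge(\EE w)^{|R|}.
\]
By~\eqref{eq:W}, the step graphon defined by $p^2W$ is $p^2$-locally dense. Hence Lemma~\ref{lem:bsw}, after rescaling $w$, shows that $(M,V(M))$ is reducible whenever $M$ is KNRS.

\begin{lem}\label{lem:reducible}
Let $(M_1,R_1)$ and $(M_2,R_2)$ be disjoint reducible rooted graphs. Let $M$ be obtained from $M_1\cup M_2$ by joining $R_1$ completely to $R_2$. Then $(M_1\cup M_2,R_1\cup R_2)$, $(M,R_1\cup R_2)$ and $(M,R_1)$ are reducible.
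\end{lem}

\begin{proof}
The first case is immediate. For the other two, we may assume that $\EE w=1$. Put $w'=w$ in the second case and $w'=1$ in the third, so that the vertices of $R_1$ have weight $w$ and those of $R_2$ have weight $w'$. Let $a=|R_1|$ and $b=|R_2|$.

Fix the variables indexed by $M_1$, and apply the reducibility of $(M_2,R_2)$ with the weight $w'(y)\prod_{u\in R_1}W(x_u,y)$. This bounds the expectation from below by the one in which $M_2$ is replaced with $b$ independent vertices $y_1,\dots,y_b$. Now fix these $b$ variables, and apply the reducibility of $(M_1,R_1)$ with the weight $w(x)\prod_jW(x,y_j)$. We obtain the lower bound
\[
\EE\prod_{i=1}^aw(x_i)\prod_{j=1}^bw'(y_j)\prod_{i,j}W(x_i,y_j)\ge\big(\EE\,w(x)W(x,y)w'(y)\big)^{ab},
\]
where we used Jensen's inequality twice, for the probability densities $w$ and $w'$. By~\eqref{eq:W}, the right-hand side is at least $1$ in both cases.
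\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dh}]
For (i), Jensen's inequality reduces~\eqref{eq:goal} to the case $t=1$. We prove a more general statement by induction on $v(D)$. Assign to each vertex $v$ of $D$ a reducible rooted graph $(M_v,R_v)$, and form $M$ from their disjoint union by joining $R_u$ completely to $R_v$ for each edge $uv$ of $D$. We claim that~\eqref{eq:goal} holds with $t=1$.

If $D$ has one vertex, take $w=1$ in the definition of reducibility. Otherwise, $D$ arises from a smaller distance-hereditary graph $D'$ by adding a vertex $v'$ that is a non-adjacent twin, an adjacent twin or a pendant neighbor of some vertex $v$. Combine $(M_v,R_v)$ and $(M_{v'},R_{v'})$ by the first, second or third construction of Lemma~\ref{lem:reducible}, respectively. Assigning the resulting reducible graph to the vertex $v$ of $D'$ produces the same graph $M$, so the claim follows by induction.

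For (ii), Jensen's inequality and~\eqref{eq:W} show that the step graphon defined by $p^{2t}W^t$ is $p^{2t}$-locally dense, where the power is taken pointwise. Let $M_v$ be one of the substituted graphs. Once the variables outside $M_v$ are fixed, all vertices of $M_v$ carry the same weight. By Lemma~\ref{lem:bsw}, deleting the edges of $M_v$ therefore does not increase the left-hand side of~\eqref{eq:goal}. Doing this for every $v$ leaves a bipartite graph $L$, whose isolated vertices we may discard. By Theorem~\ref{thm:bip}, with $J$ a path of length two, the $K_{2,t}$-replacement of $L$ has Sidorenko's property. Hence~\eqref{eq:goal} holds for $L$, and so also for $M$.
\end{proof}

\end{document}
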